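# Recovering a potential from the flux of a discrete wave equation without penalization: sharp frequency range and convergence rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudouin and Ervedoza proved that discrete potentials fitting a measured boundary flux converge to the true potential, provided an interior Tychonoff term also tends to zero. We show that the flux alone forces weak convergence, and strong convergence after an explicit low-pass projection. This holds on the cube in every dimension, for the semi-discrete and the leapfrog schemes. We find the sharp range of recoverable frequencies and prove a mesh-uniform stability estimate without penalization. For potentials with $\sigma\le 1/2$ derivatives in $L^2$ we obtain the sharp rate $h^{2\sigma/3}$.

## 1. Setting and previous results

Let $\Omega=(0,1)^d$, let $\Gamma_i$ be the face $\{x_i=1\}$, let $\Gamma=\bigcup_i\Gamma_i$, and fix $T>\sqrt d$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $L^pL^2$ for $L^p(0,T;L^2(\Omega))$, and $Y=L^2((0,T)\times\Gamma)$. Let $y[q]$ solve
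$$\partial_{tt}y-\Delta y+qy=J,\qquad y|_{\partial\Omega}=y_\partial,\qquad (y,\partial_ty)(0)=(y^0,y^1),$$
with known real data. The potential $p(x)$ is to be recovered from $M[p]=\partial_t\partial_\nu y[p]|_{(0,T)\times\Gamma}$. We make the standard assumption

**(H)** $\ \|p\|_\infty\le m$, $\ y^0\in L^\infty$, $\ |y^0|\ge r>0$, $\ \partial_ty[p]\in L^2(0,T;L^\infty)$, $\ M[p]\in Y$.

**The schemes.** Let $h=1/(N+1)$. We identify a function on the interior nodes $\{h,\dots,Nh\}^d$ with the step function that is constant on the cubes of side $h$ centred at the nodes, and zero elsewhere. We do the same on each face. These step functions form a space $X_h\subset L^2(\Omega)$, with orthogonal projection $P_h$. Put $\mathcal Q_h=\{q\in X_h:|q|\le m\}$.

Fix $0\le\kappa<d^{-1/2}$ and set $\tau=\kappa h$. Let $y_h[q]$ solve the equation above with given discrete data and with the $(2d+1)$-point Laplacian $\Delta_h$.

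- If $\kappa=0$, time is continuous and we set $\bar t=t$.
- If $\kappa>0$, we use the leapfrog scheme at $t=0,\tau,2\tau,\dots$. Then $\partial_{tt}$ is the centred second difference and $\partial_t$ is the backward difference, including in the initial condition. We let $\bar t$ be the least multiple of $\tau$ that is $\ge t$, and identify a grid function $w$ with $t\mapsto w(\bar t)$.

The discrete measurement is $M_h[q]=\partial_tB_hy_h[q]$, where $B_hy(x)=(y(x)-y(x-h\nu))/h$ on $\Gamma$. We ask for consistency only for the known problem with zero potential:

**(C)** $\ \varepsilon_h:=\|y_h^0-y^0\|+\|\partial_ty_h[0]-\partial_ty[0]\|_{L^1L^2}+\|M_h[0]-M[0]\|_Y\to0$.

For $d=1$ and $\kappa=0$, Assumptions 1–4 of [1] imply (H) and (C); see the proof of [1, Theorem 4.2].

**Previous results.** For $d=1$ and $\kappa=0$, Baudouin and Ervedoza [1, Theorem 3.1] proved
$$\|q_h-p_h\|\le C\|M_h[q_h]-M_h[p_h]\|_Y+Ch\|\nabla_h\partial_{tt}(y_h[q_h]-y_h[p_h])\|_{L^2L^2},\tag{1}$$
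assuming $|y_h^0|\ge r$ and a bound on $y_h[p_h]$ in $H^1(0,T;L^\infty)$. Their main theorem [1, Theorem 4.1] gives $q_h\to p$ in $L^2$ if $M_h[q_h]\to M[p]$ **and** $h\nabla_h\partial_{tt}y_h[q_h]\to0$. They note that the last term in (1) can be dropped if the data are smooth and the potentials are filtered in advance below $\delta/h$, for an unspecified small $\delta$.

The strongest extension I know is due to Baudouin, Ervedoza and Osses [2]. They prove (1) on the square for $T>\sqrt2$, and remark that the proof extends to boxes. They also prove logarithmic estimates for smaller observation sets, with the same penalty. The algorithm of [3] penalizes high frequencies as well. The fully discrete one-dimensional Carleman estimate of [4] has the analogous extra term and requires $\tau=O(h^2)$. I know of no convergence rate for this discrete inverse problem.

For the observability of discrete waves, the role of group velocity and filtering is classical [5, 6, 7]; see [8] for recent fully discrete results.

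## 2. Results

For $\theta\in[0,\pi]^d$ let $\rho(\theta)=(\sum_i\sin^2(\theta_i/2))^{1/2}$. The dispersion relation and the group velocity $v=\nabla\omega$ are
$$\omega(\theta)=\frac2\kappa\arcsin(\kappa\rho(\theta)),\qquad v^i(\theta)=\frac{\sin\theta_i}{2\rho\sqrt{1-\kappa^2\rho^2}},$$
with $\omega=2\rho$ if $\kappa=0$. Define the *visible set*
$$\mathcal V_T=\{0\}\cup\{\theta\ne0:\ T\max_iv^i(\theta)>1\}.$$
Since $|v|\to1$ at $0$ and $T>\sqrt d$, it is a relatively open neighbourhood of $0$. For $d=1$ it is given by $\sin^2(\theta/2)<(T^2-1)/(T^2-\kappa^2)$.

Let $e_k(x)=\prod_i\sqrt2\sin(\pi k_ix_i)$. The nodal samples $e_k^h$, $k\in\{1,\dots,N\}^d$, form an orthonormal basis of $X_h$. Fix **any** compact $\Sigma\subset\mathcal V_T$ containing a relative neighbourhood of $0$. Let $\Pi=\Pi_\Sigma$ be the orthogonal projection of $L^2(\Omega)$ onto $\operatorname{span}\{e_k^h:\pi hk\in\Sigma\}$.

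**Theorem 1 (convergence from the flux alone).** Assume (H) and (C). Then $M_h[P_hp]\to M[p]$ in $Y$. If $q_h\in\mathcal Q_h$ is any sequence with $M_h[q_h]\to M[p]$ in $Y$, then
$$q_h\rightharpoonup p\ \text{ weak-* in }L^\infty(\Omega),\qquad \Pi q_h\to p\ \text{ strongly in }L^2(\Omega).$$

The $q_h$ are neither penalized nor filtered in advance. The projection is applied only after the flux has been fitted. Section 6 also shows how the main theorem of [1] follows.

In the next two theorems $0<\sigma\le1/2$, and the constants depend only on $d,\kappa,T,\Sigma,m,r,K,\sigma$.

**Theorem 2 (stability without penalization).** Let $p_h\in\mathcal Q_h$ and let $|y_h^0|\ge r$ at the interior nodes. Suppose that $y_h^0$ and $\partial_ty_h[p_h]$ are restrictions to the grid of functions of $x$ and of $(t,x)$ with $C^\sigma$ norm at most $K$. Then, for all $q_h\in\mathcal Q_h$,
$$\|\Pi(q_h-p_h)\|\le C\|M_h[q_h]-M_h[p_h]\|_Y+Ch^\sigma\|q_h-p_h\|.\tag{2}$$
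Consequently, for small $h$,
$$\|q_h-p_h\|\le C\|M_h[q_h]-M_h[p_h]\|_Y+2\|(I-\Pi)(q_h-p_h)\|.$$

The last term of (2) is always $O(h^\sigma)$, whereas the last term of (1) need not be small.

**Theorem 3 (rate).** Assume (H), $\|y^0\|_{C^\sigma}\le K$ and $\|\partial_ty[p]\|_{C^\sigma([0,T]\times\overline\Omega)}\le K$. Assume that $p$, extended by zero, satisfies
$$\|p(\cdot+\xi)-p\|_{L^2(\mathbb R^d)}\le K|\xi|^\sigma\qquad(\xi\in\mathbb R^d).\tag{3}$$
Then $\|M_h[P_hp]-M[p]\|_Y\le C(\varepsilon_h+h^{2\sigma/3})$, and for every $q_h\in\mathcal Q_h$,
$$\|\Pi q_h-p\|\le C\big(\|M_h[q_h]-M[p]\|_Y+\varepsilon_h+h^{2\sigma/3}\big).$$
In particular, if $\|M^\delta-M[p]\|_Y\le\delta$, every minimizer $q_h$ of $\|M_h[q]-M^\delta\|_Y$ over $\mathcal Q_h$ satisfies $\|\Pi q_h-p\|\le C(\delta+\varepsilon_h+h^{2\sigma/3})$.

No relation between $\delta$ and $h$ is required. Condition (3) holds for bounded $p\in H^\sigma(\Omega)$, and with $\sigma=1/2$ for bounded $p$ of bounded variation. In the setting of [1], the Hölder hypotheses of Theorem 3 are automatic, because $C^0_tH^1_x\cap C^1_tL^2_x\subset C^{1/2}$ in one dimension.

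**Theorem 4 (sharpness).** Take $y^0=y_\partial=1$ and $y^1=J=0$, with the same data on the grid. Then $\varepsilon_h=O(h^{1/2})$, and the following hold.

(a) Let $\theta^*\in(0,\pi)^d$ satisfy $T\max_iv^i(\theta^*)<1$. Such points exist for every $T$. There are $q_h\in\mathcal Q_h$, whose frequencies $\pi hk$ all lie within $O(h^{1/2})$ of $\theta^*$, such that
$$\|M_h[q_h]-M[0]\|_Y=O(h),\qquad \liminf\|q_h\|>0.$$

(b) For each $\sigma\in(0,1/2]$ there are potentials $p^{(h)}$ satisfying the hypotheses of Theorem 3 uniformly in $h$, and $q_h\in\mathcal Q_h$, such that as $h\to0$
$$\|M_h[q_h]-M[p^{(h)}]\|_Y+\varepsilon_h=o(h^{2\sigma/3}),\qquad\|\Pi q_h-p^{(h)}\|\ge ch^{2\sigma/3}.$$

Thus $\Pi$ cannot be omitted, $\mathcal V_T$ is optimal up to the threshold $T\max_i v^i=1$, and the exponent $2\sigma/3$ cannot be raised.

The proofs use no discrete Carleman estimate. They combine a frequency-local variant of Ingham's method [9] with compactness–uniqueness, which was used for continuous inverse problems in [10]. The constants are therefore not explicit. The factor $2/3$ is the classical dispersive loss of second-order schemes [11].

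## 3. Free waves

For $\theta=\pi hk$ put
$$\mu_k=2\rho(\theta)/h,\qquad \omega_k=\omega(\theta)/h,\qquad c_k=\cos(\tau\omega_k/2)=\sqrt{1-\kappa^2\rho(\theta)^2}.$$
Then $A_h=-\Delta_h$, with Dirichlet conditions, satisfies $A_he_k^h=\mu_k^2e_k^h$. Also $2|k|\le\mu_k\le\omega_k\le C|k|$ and $c_k\asymp1$.

The value $h=0$ denotes the continuous problem. There $e_k^0=e_k$, $\mu_k=\omega_k=\pi|k|$, $c_k=1$, $\bar t=t$, $B_0=\partial_\nu$, and the group velocity is $k/|k|$.

For $g\in L^2(\Omega)$ write $g_k=\langle g,e_k^h\rangle$ and $\|g\|_{-1}^2=\sum|k|^{-2}g_k^2$. Let $X_h^\Lambda=\operatorname{span}\{e_k^h:|k|\ge\Lambda\}$. Define
$$G_h^sg(t)=\mathbf 1_{t>s}\sum_k\frac{\sin(\omega_k(\bar t-\bar s))}{\mu_kc_k}\,g_ke_k^h,\qquad W_h(g,F)=G_h^0g+\int_0^TG_h^sF(s)\,ds.$$
If $\tau=0$, then $w=W_h(g,F)$ solves $\partial_{tt}w+A_hw=P_hF$ with $w(0)=0$ and $\partial_tw(0)=P_hg$. If $\tau>0$ and $F$ is a grid function, it solves this equation at $t=\tau,2\tau,\dots$, with $w(0)=0$ and $w(\tau)=\tau P_hg$. This uses $\sin(\tau\omega_k)=\tau\mu_kc_k$.

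Subtract the equations for two potentials $p,q$ and apply $\partial_t$. In all cases, including $h=0$, the function $z=\partial_t(y_h[q]-y_h[p])$ satisfies
$$z=W_h\big((p-q)y_h^0,\ (p-q)\partial_ty_h[p]-qz\big),\qquad B_hz=M_h[q]-M_h[p].\tag{4}$$

A *line* is obtained by fixing a direction $i$ and the other coordinates $k'$ of $k$, and letting $j=k_i$ vary. Along a line we write $\omega_j,\mu_j,c_j,g_j$ and $v_j=v^i(\pi hk)$. On $\Gamma_i$ we have $B_he_k^h=\sqrt2(-1)^j\mu_jc_jv_j\,e^h_{k'}$. Hence, for $t>s$,
$$B_hG_h^sg(t)|_{\Gamma_i}=\sqrt2\sum_{k'}e_{k'}^h\sum_j(-1)^jv_jg_j\sin(\omega_j(\bar t-\bar s)).\tag{5}$$
The $e^h_{k'}$ are orthonormal on $\Gamma_i$, so flux estimates can be proved line by line.

**Lemma 5.** The following hold uniformly in the line and in the real parameter $h\ge0$, for indices with $hk\in[0,1]^d$.

(a) $|\omega_l-\omega_j|\ge c\,v_j|l-j|$.

(b) $|\omega_l-\omega_j-\pi v_j(l-j)|\le C|l-j|^2/\omega_j$.

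(c) $\sum_{\omega_j\ge\Lambda}v_j^2\omega_j^{-2}\le C/\Lambda$ for $\Lambda\ge1$.

(d) $\|\sum_jv_j\alpha_je^{\pm\mathrm i\omega_jt}\|_{L^2(I)}^2\le C_I\sum_j|\alpha_j|^2$ for every bounded interval $I$.

*Proof.* The case $h=0$ follows by taking limits. Let $n=|l-j|$. We have
$$|\mu_l^2-\mu_j^2|=\frac4{h^2}\sin\frac{\pi hn}2\,\sin\frac{\pi h(l+j)}2 .$$
The first sine is at least $hn$. The second is at least the first. By concavity it is also at least $\frac12\sin(\pi hj)=\frac12h\mu_jc_jv_j$. Since $0\le v_j\le C$, we get $|\mu_l^2-\mu_j^2|\ge cv_jn(n+\mu_j)$. Divide by $\mu_l+\mu_j\le2\mu_j+\pi n$ and use $|\omega_l-\omega_j|\ge|\mu_l-\mu_j|$. This proves (a).

For (b), let $k$ be the point with $k_i=j$. If $n\le|k|/2$, use Taylor's formula and $|\nabla^2\omega(\theta)|\le C/|\theta|$. Otherwise the left side is at most $Cn\le Cn^2/\omega_j$.

The $\omega_j$ increase, and $v_j\le C(\omega_{j+1}-\omega_j)$ by (a). So the sum of the $v_j$ with $\omega_j$ in any unit interval is bounded. This gives (c), and also
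$$\sup_j\sum_lv_l(1+|\omega_j-\omega_l|)^{-2}\le C.$$
To obtain (d), majorize $\mathbf 1_I$ by a function in $C_c^\infty$, expand the square and apply Schur's test. ∎

To handle rounded times we use the following fact: if $|\gamma(t)-t|\le\tau$, then
$$\|u\circ\gamma-u\|_{L^2(I)}\le2\tau\|u'\|_{L^2(I+[-\tau,\tau])}.\tag{6}$$
Indeed, $|u(\gamma(t))-u(t)|\le\int_{-\tau}^\tau|u'(t+s)|\,ds$. Since $\tau\omega_j\le\pi$, Lemma 5(d) remains true with rounded times.

On $Y$ we also use the weaker norm $\|\varphi\|_w=\sup_{t\le T}\|\int_0^t\varphi\|_{L^2(\Gamma)}$.

**Lemma 6.** Uniformly in $h$ and $s$,
$$\|G_h^sg\|_{L^\infty L^2}\le C\|g\|_{-1},\qquad\|B_hG_h^sg\|_Y\le C\|g\|.\tag{7}$$
For $\Lambda\ge1$ and $g\in X_h^\Lambda$,
$$\|B_hA_h^{-1}g\|_{L^2(\Gamma)}+\|B_hG_h^sg\|_w\le C\Lambda^{-1/2}\|g\|.\tag{8}$$

*Proof.* The first bound is immediate, and the second follows from (5) and Lemma 5(d). The integral in $t$ of $\sin(\omega_j(\bar t-\bar s))$ over any interval is $O(1/\omega_j)$; for $\tau>0$, sum a geometric series. So on each line both terms of (8) are bounded by $C\sum_jv_j|g_j|/\omega_j$. Apply Cauchy–Schwarz and Lemma 5(c). ∎

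If $|q|\le m$, the Volterra equation $z=W_h(g,F-qz)$ has a unique solution. By (7) and Gronwall's lemma,
$$\begin{aligned}\|z\|_{L^\infty L^2}+\|B_hz-B_hW_h(g,F)\|_Y&\le C\Big(\|g\|_{-1}+\int_0^T\|F\|_{-1}\Big),\\ \|B_hz\|_Y&\le C\big(\|g\|+\|F\|_{L^1L^2}\big).\end{aligned}\tag{9}$$

**Lemma 7 (consistency).** Put
$$E_h(g)=\sup_s\big(\|G_h^sg-G_0^sg\|_{L^\infty L^2}+\|B_hG_h^sg-B_0G_0^sg\|_Y\big).$$
Then $E_h(g)\le C\|g\|$, and $E_h(g)\to0$ for every $g\in L^2(\Omega)$. If $g$ satisfies (3), then $E_h(g)\le Ch^{2\sigma/3}$.

*Proof.* The first bound follows from (7). We claim that for $g=\sum_{|k|\le n}\alpha_ke_k$,
$$E_h(g)\le C\min(1,h^{2/3}n)\|g\|.\tag{10}$$
We may assume $n\le h^{-2/3}/2$, so that $hn\le1/2$.

Poincaré's inequality, on the cells and on the boundary layer, gives $\|g-P_hg\|\le Chn\|g\|$. Moreover $P_he_k=(1+O(h^2n^2))e_k^h$. So replacing such a sine polynomial by its nodal sample, in $\Omega$ or on a face, costs a relative error $O(hn)$. By (6), so does replacing $\bar t-\bar s$ by $t-s$.

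It remains to compare amplitudes and frequencies. Write $v_{j,\eta},\omega_{j,\eta}$ for their values at mesh size $\eta\in[0,h]$. We have
$$\omega(\theta)=|\theta|(1+O(|\theta|^2)),\qquad v^i(\theta)=\frac{\theta_i}{|\theta|}(1+O(|\theta|^2)),$$
and $v^i\asymp\theta_i/|\theta|$ on $[0,\pi/2]^d$. Hence
$$v_{j,\eta}\asymp v_{j,0},\qquad v_{j,h}=v_{j,0}(1+O(h^2n^2)),\qquad\partial_\eta\omega_{j,\eta}=\eta^{-2}(\theta\cdot v-\omega)\big|_{\theta=\pi\eta k}=O(\eta n^3).$$
By Lemma 5(d), replacing $v_{j,h}$ by $v_{j,0}$ in (5) costs $O(h^2n^2)$. Next differentiate $\sum_j(-1)^jv_{j,0}\alpha_j\sin(\omega_{j,\eta}t)$ in $\eta$, apply Lemma 5(d) at mesh size $\eta$, and integrate over $[0,h]$. This shows that changing the frequencies costs $O(h^2n^3)$. The corresponding $L^\infty L^2$ bounds follow from Parseval's identity. Since $hn+h^2n^3\le Ch^{2/3}n$, (10) follows.

Density now gives $E_h(g)\to0$. If $g$ satisfies (3), its odd $2$-periodic extension satisfies the same bound on the torus, up to a constant. Averaging Parseval's identity for its increments over $|\xi|\le1/n$ gives
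$$\sum_{|k|\ge n}\langle g,e_k\rangle^2\le Cn^{-2\sigma}.\tag{11}$$
A dyadic decomposition yields $E_h(g)\le C\sum_{l\ge0}\min(1,h^{2/3}2^l)2^{-l\sigma}\le Ch^{2\sigma/3}$. ∎

**Lemma 8 (weak limits).** Let $h\to0$. Suppose that $q_h\in\mathcal Q_h$ converges weak-* to $q$, and that $g_h\rightharpoonup g$ and $F_h(s)\rightharpoonup F(s)$ in $L^2$ for almost every $s$. Suppose that $\|F_h(s)\|$ has an integrable majorant. Let $z_h=W_h(g_h,F_h-q_hz_h)$ and $z=W_0(g,F-qz)$. Then $\|B_hz_h-B_0z\|_w\to0$.

*Proof.* If $u_h\rightharpoonup0$ in $L^2$, each coefficient $\langle u_h,e_k^h\rangle$ tends to zero. Splitting at a large fixed $\Lambda$ and using (7) and (8) gives
$$\|G_h^su_h\|_{L^\infty L^2}+\|B_hG_h^su_h\|_w\to0.$$
Now write
$$z_h-z=(W_h-W_0)(g,F-qz)+W_h\big(g_h-g,\ F_h-F-(q_h-q)z\big)-W_h\big(0,q_h(z_h-z)\big).$$
By Lemma 7, the preceding observation and dominated convergence, the first two terms tend to zero in $L^\infty L^2$. Their contributions to $B_hz_h-B_0z$ tend to zero in $\|\cdot\|_w$. Gronwall's lemma gives $z_h\to z$ in $L^\infty L^2$, and then (7) handles the flux of the third term. ∎

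## 4. Observing the visible frequencies

In the next lemma $g$ may have an arbitrarily large component outside $\Sigma$. That component enters only through the weak norm $\|g\|_{-1}$.

**Lemma 9.** For all $h=1/(N+1)$ and $g\in L^2(\Omega)$,
$$\|\Pi_\Sigma g\|\le C\|B_hG_h^0g\|_Y+C\|g\|_{-1}.$$

*Proof.* Choose $\epsilon>0$ with $T\max_iv^i\ge1+2\epsilon$ on $\Sigma\setminus\{0\}$. On a line, put
$$\mathcal J=\{j:Tv_j\ge1+2\epsilon\},\qquad\alpha_l=(-1)^lv_lg_l,\qquad u(t)=\sum_{l=1}^N\alpha_l\sin(\omega_lt).$$
Every $k$ with $\pi hk\in\Sigma$ belongs to $\mathcal J$ on at least one line, and $v_j\asymp1$ on $\mathcal J$. By (5), it suffices to prove
$$\sum_{j\in\mathcal J}\alpha_j^2\le C\int_0^T|u(\bar t)|^2dt+C\sum_l\alpha_l^2/\omega_l^2.\tag{12}$$

Let $\phi=\frac12\mathbf 1_{[-1,1]}*\zeta$, where $\zeta$ is an even smooth mollifier supported in $[-\epsilon,\epsilon]$. Then $\hat\phi(\xi)=\hat\zeta(\xi)\sin\xi/\xi$ is a Schwartz function with $\hat\phi(\pi n)=\delta_{n0}$ for $n\in\mathbb Z$. The functions $\phi_j(t)=v_j\phi(v_jt)$, $j\in\mathcal J$, are supported in $(-T,T)$. Their derivatives of each order are uniformly bounded.

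Let $d\lambda$ be Lebesgue measure if $\tau=0$, and $\tau$ times counting measure on $\tau\mathbb Z$ otherwise. Set
$$u_j=2\mathrm i\int u(t)\phi_j(t)e^{-\mathrm i\omega_jt}\,d\lambda(t).$$
If $\tau>0$, then $\tau|\omega_j\pm\omega_l|\le4\arcsin(\kappa\sqrt d)<2\pi$. By Poisson summation, replacing $d\lambda$ by $dt$ therefore changes the Fourier transforms of $\phi_j$ and $\phi_j\phi_l$ at $\omega_j\pm\omega_l$ by $O(h^2)$.

By Lemma 5(a), the Gram matrix of the functions $\phi_je^{\mathrm i\omega_jt}$, $j\in\mathcal J$, in $L^2(d\lambda)$ has entries $O((1+|j-l|)^{-2}+h^2)$. Its row sums are bounded. Since $u$ is odd,
$$\sum_{j\in\mathcal J}|u_j|^2\le C\int_{(-T,T)}|u|^2d\lambda\le C\int_0^T|u(\bar t)|^2dt.\tag{13}$$

On the other hand,
$$u_j=\sum_l\alpha_l\Big[\hat\phi\Big(\frac{\omega_l-\omega_j}{v_j}\Big)-\hat\phi\Big(\frac{\omega_l+\omega_j}{v_j}\Big)+O(h^2)\Big].$$
For $l=j$ the first term in the bracket equals $1$. Let $n=l-j\ne0$. By Lemma 5(a) and (b), the numbers $(\omega_l-\omega_j)/v_j$ and $\pi n$ have the same sign, have modulus at least $c|n|$, and differ by at most $Cn^2/\omega_j$.

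Since $\hat\phi(\pi n)=0$ and $|\hat\phi'(\xi)|\le C|\xi|^{-5}$, the first term is $O(|n|^{-3}/\omega_j)$. This is $O(n^{-2}/\omega_l)$, because $\omega_l\le C|n|\omega_j$. For every $l$, the second term is $O((\omega_l+\omega_j)^{-3})$, hence $O((1+|l-j|)^{-2}/\omega_l)$.

The $O(h^2)$ entries form a matrix of norm $O(h)$, and $h\le C/\omega_l$. Young's inequality now gives
$$\sum_{j\in\mathcal J}|u_j-\alpha_j|^2\le C\sum_l\alpha_l^2/\omega_l^2 .$$
Together with (13), this proves (12). ∎

## 5. The linear inverse source problem

Given coefficients $a(x)$, $b(t,x)$, a potential $q\in\mathcal Q_h$ and $f\in X_h$, let $z$ solve
$$z=W_h(af,\ bf-qz).\tag{14}$$
Define the seminorm
$$\mathcal R(f)=\|af\|_{-1}+\|B_hz-B_hG_h^0(af)\|_Y+\|B_hz\|_w .$$

A *cosine polynomial of degree at most $n$* is a combination of products $\prod_i\cos(\pi n_ix_i)$ with integers $0\le n_i\le n$. For such a polynomial $\beta$,
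$$P_h(\beta e_k^h)\in\operatorname{span}\{e_l^h:|l-k|_\infty\le n\}.\tag{15}$$
Indeed, $P_h\beta$ is the sample of a cosine polynomial of degree at most $n$. Multiplication shifts each index by at most $n$. Folding an index back into $[0,N+1]$ does not increase its distance to $k_i$.

We also use the classical fact that a $C^\sigma$ function is uniformly approximated within $O(n^{-\sigma})$ by such polynomials, with no larger supremum norm. One takes Fejér means of its even periodic extension.

Choose $\delta_0>0$ so that the set $\Sigma'$ of points of $[0,\pi]^d$ within sup-distance $\pi\delta_0$ of $\Sigma$ is a compact subset of $\mathcal V_T$. Let $\beta$ have degree at most $\delta_0/h$, and put $g=P_h(af)=(P_ha)f$. By (15), $\Pi(\beta g)=\Pi(\beta\,\Pi_{\Sigma'}g)$. Lemma 9 for $\Sigma'$ gives
$$\|\Pi f\|\le C\|\beta\|_\infty\big(\|B_hz\|_Y+\mathcal R(f)\big)+\|(1-\beta P_ha)f\|.\tag{16}$$

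**Lemma 10.** If $\|a\|_{C^\sigma},\|b\|_{C^\sigma}\le K$ with $0<\sigma\le1/2$, then
$$\mathcal R(f)\le C\Lambda^{-\sigma}\|f\|\qquad(f\in X_h^\Lambda,\ \Lambda\ge1).$$
Consequently $\mathcal R(f_h)\to0$ if $h\to0$ and $f_h\rightharpoonup0$ in $L^2$. Here $a,b,q$ may depend on $h$ within the stated bounds.

*Proof.* We may assume $\Lambda\le\sqrt d/h$, since otherwise $f=0$. Take Fejér means in $x$ and mollify in $t$ at scale $1/\Lambda$. This gives cosine polynomials $\beta(t,\cdot)$, $t\in\mathbb R$, of degree at most $\Lambda/(2\sqrt d)$, with
$$\|b-\beta\|_\infty\le C\Lambda^{-\sigma},\qquad\|\beta\|_\infty\le K,\qquad\|\partial_t\beta\|_\infty\le C\Lambda^{1-\sigma}.$$
By (15), $F(t)=P_h(\beta(t)f)$ lies in $X_h^{\Lambda/2}$. Thus $P_h(b(t)f)$ is an element of $X_h^{\Lambda/2}$ of norm $O(\|f\|)$, plus an error of norm $O(\Lambda^{-\sigma}\|f\|)$. The same holds for $P_h(af)$. By (7)–(9),
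$$\|af\|_{-1}+\|B_hG_h^0(af)\|_w+\|B_hz-B_hW_h(af,bf)\|_Y\le C\Lambda^{-\sigma}\|f\|.$$

It remains to bound $B_hW_h(0,bf)$ in $Y$. Replacing $b(s)f$ by $F(\bar s)$ costs $C(\Lambda^{-\sigma}+\tau\Lambda^{1-\sigma})\|f\|\le C\Lambda^{-\sigma}\|f\|$. Let $w$ be the resulting wave, and define
$$H(t)e_k^h=\frac{\cos(\omega_k(t+\tau/2))}{\mu_k^2c_k}\,e_k^h .$$
Then $H(0)=H(-\tau)=A_h^{-1}$ and $\partial_tH(t)e_k^h=-\frac{\sin(\omega_kt)}{\mu_kc_k}e_k^h$. Integration by parts, or summation by parts if $\tau>0$, gives
$$w(t)=A_h^{-1}F(\bar t)-H(\bar t-\tau)F(0)-\int_0^{\bar t}H(\bar t-\bar s)\,\partial_tF(\bar s)\,ds .$$
By (8), the flux of the first term has norm at most $C\Lambda^{-1/2}\|f\|$. By Lemma 5(d) and Minkowski's inequality, the flux of the other two has norm at most $C\Lambda^{-1}(1+\Lambda^{1-\sigma})\|f\|$. This proves the estimate.

For the last assertion, split $f_h$ at a fixed frequency $\Lambda$. The low part tends to zero in norm, so $\limsup\mathcal R(f_h)\le C\Lambda^{-\sigma}\sup\|f_h\|$. Let $\Lambda\to\infty$. ∎

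We need the continuous uniqueness theorem of Bukhgeim–Klibanov type [12, 13]. It is usually stated for smooth domains, so the appendix gives a proof for the cube.

**Lemma 11.** Let $q,a\in L^\infty(\Omega)$, $|a|\ge r$, $b\in L^2(0,T;L^\infty)$ and $f\in L^2(\Omega)$. If $z=W_0(af,bf-qz)$ and $B_0z=0$, then $f=0$.

**Proposition 12.** If $\|a\|_{C^\sigma},\|b\|_{C^\sigma}\le K$ and $|a|\ge r$, the solution of (14) satisfies
$$\|\Pi f\|\le C\|B_hz\|_Y+Ch^\sigma\|f\|.$$

*Proof.* Otherwise there are sequences $h_n,a_n,b_n,q_n,f_n$ with
$$\|\Pi f_n\|=1,\qquad\|B_{h_n}z_n\|_Y+h_n^\sigma\|f_n\|\to0.$$
In particular $h_n\to0$. After extraction, $a_n\to a$ and $b_n\to b$ uniformly, $q_n\rightharpoonup q$ weak-*, and $\Pi f_n\rightharpoonup f$ in $L^2$.

The part $f_n^\sharp=(I-\Pi)f_n$ may be unbounded, but it lies in $X_{h_n}^{c/h_n}$. Lemma 10 gives $\mathcal R(f_n^\sharp)\le Ch_n^\sigma\|f_n\|\to0$. By linearity, the flux generated by $\Pi f_n$ tends to zero in $\|\cdot\|_w$. Lemmas 8 and 11 give $f=0$.

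Lemma 10 now gives $\mathcal R(\Pi f_n)\to0$, and so $\mathcal R(f_n)\to0$. In (16), take for $\beta$ a Fejér approximation of $1/a_n$ of degree $\lfloor\delta_0/h_n\rfloor$. Then $\|\beta\|_\infty\le1/r$, and the last term is $O(h_n^\sigma\|f_n\|)$. Hence $\|\Pi f_n\|\to0$, a contradiction. ∎

## 6. Proofs of Theorems 1–3

**Proof of Theorem 2.** Estimate (2) is trivial when $h$ is bounded below. Let $a,b$ be the Hölder functions in the hypothesis, and let $f=p_h-q_h$. For small $h$ we have $|a|\ge r/2$. On the cells, $a$ and $b$ differ from $y_h^0$ and $\partial_ty_h[p_h]$ by $O(h^\sigma)$. By (9), the fluxes in (4) and (14) differ by $O(h^\sigma\|f\|)$. Proposition 12 gives (2), and the second estimate follows by absorption. ∎

**A common reduction for Theorems 1 and 3.** Put $a=y^0$, $b=\partial_ty[p]$, $p_h=P_hp\in\mathcal Q_h$, and
$$\gamma_h=\varepsilon_h+\|p_h-p\|+E_h(pa)+\int_0^TE_h(pb(s))\,ds .$$
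Under (H) and (C), $\gamma_h\to0$ by Lemma 7.

Under the hypotheses of Theorem 3, $pa$ and $pb(s)$ satisfy (3) with a uniform constant. Also $\|p_h-p\|\le Ch^\sigma$: use (3) on the cells and $|p|\le m$ on the boundary layer. So in that case
$$\gamma_h\le\varepsilon_h+Ch^{2\sigma/3}.\tag{17}$$

Let $D_h=\partial_ty_h[p_h]-b$. By (4) with $q=0$,
$$\begin{aligned}\partial_ty_h[0]-\partial_ty[0]-D_h={}&(W_h-W_0)(pa,pb)\\&+W_h\big(p_hy_h^0-pa,\ (p_h-p)b\big)+W_h(0,p_hD_h).\end{aligned}$$
Gronwall's lemma bounds $D_h$. Taking fluxes and using (7) then gives
$$\|D_h\|_{L^1L^2}+\|M_h[p_h]-M[p]\|_Y\le C\gamma_h.\tag{18}$$
This proves the first assertion of both theorems.

Now let $f_h=p_h-q_h$, and let $z_h$ solve (14) with $f=f_h$ and $q=q_h$. Since $|f_h|\le2m$, (4), (9) and (18) yield
$$\|B_hz_h\|_Y\le\|M_h[q_h]-M[p]\|_Y+C\gamma_h.\tag{19}$$
Finally, $P_he_k$ is in the range of $\Pi$ when $|k|<c/h$. Therefore
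$$\|\Pi p_h-p\|\le\|p_h-p\|+\Big(\sum_{|k|\ge c/h}\langle p,e_k\rangle^2\Big)^{1/2}.\tag{20}$$
The right side tends to zero. Under (3) it is $O(h^\sigma)$, by (11).

**Proof of Theorem 3.** Combine Proposition 12 with (17), (19), (20) and $\|f_h\|\le2m$. For a minimizer, use $\|M_h[q_h]-M[p]\|_Y\le2\delta+\|M_h[p_h]-M[p]\|_Y$. ∎

**Proof of Theorem 1.** By (19), $B_hz_h\to0$. If $q_h\rightharpoonup q$ weak-* along a subsequence, Lemmas 8 and 11 give $p-q=0$. So the whole sequence converges weak-* to $p$, and $f_h\rightharpoonup0$.

Given $\eta>0$, choose smooth $\tilde a,\tilde b$ with $\|a-\tilde a\|+\|b-\tilde b\|_{L^1L^2}\le\eta$. By (9) and $|f_h|\le2m$, replacing $(a,b)$ by $(\tilde a,\tilde b)$ changes $\mathcal R(f_h)$ by at most $C\eta$. Lemma 10 gives $\limsup\mathcal R(f_h)\le C\eta$. Hence $\mathcal R(f_h)\to0$.

Since $a$ and $1/a$ are bounded, there is a fixed cosine polynomial $\beta$ with $\|1-\beta a\|\le\eta$. Then (16) gives $\limsup\|\Pi f_h\|\le2m\eta$. So $\Pi f_h\to0$, and (20) concludes the proof. ∎

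**Recovering the theorem of [1].** Let $\kappa=0$ and $|y_h^0|\ge r$. Suppose in addition that the last term of (1) tends to zero, as it does under the hypotheses of [1, Theorem 4.1].

Write (4) as $\tilde z_h=W_h(g_h,F_h)$ with $g_h=f_hy_h^0$. The extra assumption gives $(I-\Pi)\partial_t\tilde z_h\to0$ in $L^2L^2$. Also
$$\|\partial_t\tilde z_h(t)-\cos(tA_h^{1/2})g_h\|\le\int_0^t\|F_h\|\le C\sqrt t+o(1).$$
Apply $I-\Pi$ and average the squares over $0<t<\eta$. The mean of $\cos^2(\mu_kt)$ tends to $1/2$ uniformly for $|k|\ge c/h$. Thus $\limsup\|(I-\Pi)g_h\|\le C\sqrt\eta$ for every small $\eta>0$.

Lemma 9 and the proof above give $\Pi g_h\to0$. Hence $g_h\to0$, and $q_h\to p$ in $L^2$.

## 7. Proof of Theorem 4

Here $y[0]=1$ and $y_h[0]=1$ at the nodes. So $M[0]=M_h[0]=0$, and only the boundary layer contributes to $\varepsilon_h=O(h^{1/2})$. For $h\ge0$, (4) shows that $z=\partial_ty_h[q]$ solves $z=W_h(-q,-qz)$. By (9),
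$$\|M_h[q]+B_hG_h^0q\|_Y\le C\|q\|_{-1}.\tag{21}$$

**(a)** Such $\theta^*$ exist because $v(\pi,\dots,\pi)=0$. Put $v_*=v(\theta^*)$ and choose $\eta>0$ with $T\max_iv_*^i<1-\eta$.

Let $\chi(x)=\sum_{n\in\mathbb Z}\chi_ne^{\mathrm i\pi nx}$ be smooth, real, even and nonzero, and let it vanish on $[\eta,2-\eta]$. For $n\in\mathbb Z^d$ put $\chi_n=\prod_i\chi_{n_i}$. Choose $k^*$ with $\pi hk^*=\theta^*+O(h)$, and for small $h$ set
$$q_h=m'\sum_{|n|_\infty\le h^{-1/2}}\chi_ne^h_{k^*+n}.$$
For a small fixed $m'>0$ we have $q_h\in\mathcal Q_h$. Moreover $\|q_h\|$ has a positive limit, and $\|q_h\|_{-1}=O(h)$.

In (5), insert the expansions
$$v^i(\pi h(k^*+n))=v^i_*+O(h(1+|n|)),\qquad\omega_{k^*+n}=\omega_{k^*}+\pi n\cdot v_*+O(h(1+|n|)^2),$$
and extend the sum over $n_i$ to $\mathbb Z$. Since $\chi_n$ decays rapidly, the total error is $O(h)$. On each line, what remains is the imaginary part of a multiple of
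$$\sum_{n_i\in\mathbb Z}\chi_{n_i}e^{\mathrm i\pi n_i(1+v_*^i\bar t)}=\chi(1+v_*^i\bar t).$$
This vanishes for $0\le t\le T$ and small $h$. Thus $\|B_hG_h^0q_h\|_Y=O(h)$, and (21) proves (a).

**(b)** We choose a discrete mode that oscillates at the frequency of a different continuous mode. Let
$$j=\Big\lfloor\Big(\frac{48}{(1-\kappa^2)\pi^2h^2}\Big)^{1/3}\Big\rfloor,\qquad k=(j,1,\dots,1),\qquad l=(j+2,1,\dots,1).$$
Since $j\asymp h^{-2/3}$, Taylor expansion gives
$$\omega_l=\pi(j+2)-\frac{(1-\kappa^2)\pi^3h^2j^3}{24}+O(1/j)=\pi|k|+O(1/j).$$
Both $v(\pi hl)$ and $k/|k|$ equal $(1,0,\dots,0)+O(1/j)$. Rounding the time costs $O(hj)$. So (5) gives
$$\|B_hG_h^0e_l^h-B_0G_0^0e_k\|_Y=O(h^{1/3}).$$

Take $p^{(h)}=m'j^{-\sigma}e_k$ and $q_h=m'j^{-\sigma}e_l^h$, with $m'=2^{-d/2}m$. By (21),
$$\|M_h[q_h]-M[p^{(h)}]\|_Y=O(j^{-\sigma}h^{1/3})=o(h^{2\sigma/3}).$$
For small $h$ we have $\Pi q_h=q_h$, and $\|q_h-p^{(h)}\|\sim\sqrt2\,m'j^{-\sigma}\asymp h^{2\sigma/3}$.

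It remains to check the hypotheses of Theorem 3 uniformly. Condition (3) follows from $j^{-\sigma}\min(1,j|\xi|)\le|\xi|^\sigma$.

For the Hölder bound, use the norm $\|w\|_{\mathcal A}=\sum_n|\langle w,e_n\rangle|$. The cosine coefficients of $\sin(\pi jx)$ on $(0,1)$ are $O(j/|j^2-n^2|)$ for $n\ne j$, and zero for $n=j$. Multiplication by $p^{(h)}$ therefore has norm $O(j^{-\sigma}\log j)=O(1)$ on $\mathcal A$.

The Volterra equation for $z=\partial_ty[p^{(h)}]$ then gives $\sup_t\|z\|_{\mathcal A}\le C$. Duhamel's formula gives $\sum_n(|n||z_n|+|\partial_tz_n|)\le C$. So $z$ is uniformly Lipschitz in $(t,x)$. ∎

**Remark.** Theorem 2 assumes more regularity than (1), and some such assumption is necessary. In one dimension, take $y_h^0(jh)=1/(2+(-1)^j)$, with data making $y_h[0]$ stationary. Multiply the packet of (a), with $\theta^*$ close to $\pi$, by $(2+(-1)^j)/3$. By (4) and (9) the flux is still $O(h)$. But the potential now has a component of order one near the low frequency $\pi-\theta^*$.

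## Appendix: proof of Lemma 11

We follow the method of [12, 13], with the classical one-parameter Carleman weight (see [3]).

Reflect $z,f$ oddly and $q,a,b$ evenly across each hyperplane $x_i=0$. Then extend them by zero outside $(-1,1)^d$. Since $z$ and $\partial_\nu z$ vanish on $\Gamma$, we obtain $z\in C^0_tH^1(\mathbb R^d)\cap C^1_tL^2(\mathbb R^d)$ with
$$\Box z=bf-qz,\qquad z(0)=0,\qquad z_t(0)=af,$$
where $\Box=\partial_{tt}-\Delta$. Green's formula, used here, holds for finite sine sums and passes to the limit by (7).

Fix $\beta\in(d/T^2,1)$ and $\eta>0$, and let $\psi=(|x|^2-\beta t^2)/2$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. Put $w=\chi(\psi)z$ and $V=e^{s\psi}w$. Then $V$ vanishes at $t=0$ and near $t=T$. We have
$$e^{s\psi}\Box w=L_1V+L_2V+s(1+\beta)V,$$
where
$$L_1V=\Box V+s^2(\beta^2t^2-|x|^2)V,\qquad L_2V=2s(\beta tV_t+x\cdot\nabla V)+s(d-1)V.$$
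Integration by parts over $(0,T)\times\mathbb R^d$, justified by mollifying $V$ in $x$, gives
$$\iint L_1V\,L_2V=s(1-\beta)\iint(V_t^2+|\nabla V|^2)+s^3\iint\big[(3+\beta)|x|^2-\beta^2(1+3\beta)t^2\big]V^2,$$
$$\int V_t(0)^2=-2\iint L_1V\,V_t-2s^2\beta^2\iint tV^2 .$$
On the support of $V$ we have $\beta t^2\le|x|^2$ and $|x|^2\ge2\eta$. So the square bracket is at least $6(1-\beta^2)\eta$. For large $s$, the two identities imply
$$s^{1/2}\int V_t(0)^2+s^3\iint V^2\le\iint\big((L_1V)^2+sV_t^2+s^3V^2\big)\le C\iint e^{2s\psi}(\Box w)^2 .$$

Now $\Box w=\chi(\psi)bf-qw+[\Box,\chi(\psi)]z$. The commutator term is in $L^2$ and is supported in $\{\psi\le2\eta\}$. The function $\chi(\psi)e^{s\psi}$ is nonincreasing in $t$, and $V_t(0)=\chi(\psi)e^{s\psi}|_{t=0}\,af$. Since $|a|\ge r$ on the cube and $b\in L^2(0,T;L^\infty)$, the right side is at most
$$C\int V_t(0)^2+C\iint V^2+Ce^{4s\eta}.$$
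Absorbing the first two terms gives $\int V_t(0)^2\le Ce^{4s\eta}$. Letting $s\to\infty$ shows that $f=0$ where $|x|^2>4\eta$. Since $\eta$ is arbitrary, $f=0$. ∎
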